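\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\Z_{>0}}
\newcommand{\Zp}{\Z_{\ge0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gw}{\mathcal{GW}_3}
\newcommand{\h}{\mathbf{h}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Galilean $W_3$ algebra and Fock modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Radobolja's results on the Galilean $W_3$ vertex operator algebra $\gw(c_L,c_M)$, $c_M\ne0$: its simplicity, and the reducibility criterion for its Verma modules. Highest weight modules are filtered by giving degree $1$ to the fields $L,W$ and degree $-1$ to the commuting fields $M,V$. A Heisenberg algebra acts on the associated graded space, and irreducibility follows by differentiating a polynomial. The singular vector in a reducible Verma module is obtained by counting dimensions.
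\end{abstract}
\maketitle

\section{Introduction}
Galilean contraction turns two copies of a $W$-algebra into a single algebra in which half of the generating fields commute with each other (cf.\ \cite{RR}). Applied to the Virasoro algebra it gives the Galilean conformal algebra, or $W(2,2)$. Verma modules for this Lie algebra were studied in \cite{ZD}, and a recent account of their structure can be found in \cite{APRY}. Wilson \cite{Wi} obtained a reducibility criterion for a wide class of truncated current Lie algebras by analysing the Shapovalov form.

Contraction of Zamolodchikov's $W_3$ algebra gives the Galilean $W_3$ algebra of \cite{AB}, whose commutation relations are non-linear. Radobolja \cite{Ra} constructed it as a vertex operator algebra $\gw(c_L,c_M)$, determined which of its Verma modules are reducible, and proved that it is simple whenever $c_M\ne0$. His proof, the only earlier one known to us, works with the Gram matrix of the invariant form. This matrix is made block triangular and its diagonal blocks are factored into tensor products. The same two steps are then applied to the factors, with a second ordering, and the remaining determinants are evaluated by binomial identities. For simplicity of the algebra, the vacuum module is identified with a quotient of a Verma module and the procedure is repeated.

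Our aim is to prove both results (Theorems \ref{verma} and \ref{simple}) without the invariant form or its Gram matrix. We filter a highest weight module by the number of modes of $L$ and $W$ \emph{minus} the number of modes of $M$ and $V$. On the associated graded space only the constant terms of the commutators between these two groups of modes survive. That space is therefore a Fock module, on which positive modes act as partial derivatives. This gives a single irreducibility statement (Proposition \ref{key}), which applies to Verma modules and to the vacuum module alike.

Degeneration to a Heisenberg algebra is an old idea. It underlies the computation of the leading term of the Shapovalov determinant (cf.\ \cite{KK}, and \cite{EG} for this point of view), and Creutzig and Linshaw \cite[Section 3]{CL} used a free field limit to prove simplicity of $W$-algebras at generic level. Those arguments concern generic parameters. Here the substitution $M\mapsto tM$, $V\mapsto tV$ merely rescales $c_M$, so nothing is lost in the limit $c_M\to\infty$, and the filtration is a way of taking that limit inside a fixed module. The matrices $B_n$ below and the use of the subspace generated by the commuting modes come from \cite{Ra}.

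Section \ref{defs} fixes notation and Section \ref{mods} contains the proofs. We take the algebra itself as given, and use none of the results on its modules from \cite{Ra}. For completeness, Appendix \ref{app} justifies the usual PBW basis of a Verma module. This basis is not needed for simplicity.

\section{Definitions}\label{defs}

\begin{definition}[\cite{AB}, \cite{Ra}]
Let $\cc=(c_L,c_M)\in\C^2$, $c_M\ne0$. The Galilean $W_3$ algebra $\gw(c_L,c_M)$ is the vertex operator algebra freely generated by the conformal field $L(z)=\sum L(n)z^{-n-2}$ and the fields
\[
W(z)=\sum W(n)z^{-n-3},\qquad M(z)=\sum M(n)z^{-n-2},\qquad V(z)=\sum V(n)z^{-n-3},
\]
where all modes of $M$ and $V$ commute with each other and
\begin{align}
[L(n),M(m)]&=(n-m)M(n+m)+\delta_{n+m,0}\tfrac{n(n^2-1)}{12}c_M,\label{LM}\\
[L(n),V(m)]&=[M(n),W(m)]=(2n-m)V(n+m),\label{LV}\\
[W(n),V(m)]&=\tfrac{n-m}{30}\Big((2n^2+2m^2-nm-8)M(n+m)+\tfrac{96}{c_M}\Theta(n+m)\Big)\label{WV}\\
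&\qquad+\delta_{n+m,0}\tfrac{n(n^2-1)(n^2-4)}{360}c_M,\nonumber\\
[L(n),L(m)]&=(n-m)L(n+m)+\delta_{n+m,0}\tfrac{n(n^2-1)}{12}c_L,\label{LL}\\
[L(n),W(m)]&=(2n-m)W(n+m),\label{LW}\\
[W(n),W(m)]&=\tfrac{n-m}{30}\Big((2n^2+2m^2-nm-8)L(n+m)+\tfrac{192}{c_M}\Lambda(n+m)\label{WW}\\
&\qquad-\tfrac{96}{c_M^2}\big(c_L+\tfrac{44}{5}\big)\Theta(n+m)\Big)+\delta_{n+m,0}\tfrac{n(n^2-1)(n^2-4)}{360}c_L.\nonumber
\end{align}
Here $\Theta(k)=\sum_{i\in\Z}M(i)M(k-i)$ and
\[
\Lambda(k)=\sum_{i\le-2}L(i)M(k-i)+\sum_{i\ge-1}M(k-i)L(i)-\tfrac{3}{10}(k+2)(k+3)M(k).
\]
\end{definition}

This is the universal enveloping vertex algebra, in the sense of \cite{DSK1}, of the non-linear Lie conformal algebra in \cite[Definition 2.4]{Ra}.

By a module we mean a weak module. Relations (\ref{LM})--(\ref{WW}) hold on every module, and the sums $\Theta(k)$, $\Lambda(k)$ are finite on each vector. A subspace stable under the modes of the four generators is a submodule.

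Let $\h=(h_L,h_W,h_M,h_V)\in\C^4$. A vector $v\ne0$ is \textbf{singular} of weight $\h$ if
\[
X(n)v=\delta_{n,0}h_Xv\qquad\text{for } n\in\Zp,\quad X\in\{L,W,M,V\}.
\]
A module generated by such a vector is a \textbf{highest weight module}, and the universal one is the \textbf{Verma module} $V(\cc,\h)$. Ordered monomials in the negative modes, applied to $v$, form a basis of $V(\cc,\h)$ (see Appendix \ref{app}). We denote by $S_p\subset V(\cc,\h)$ the span of the vectors
\[
M(-i_1)\cdots M(-i_r)V(-j_1)\cdots V(-j_s)v,\qquad i_k,j_l\in\N,\quad\textstyle\sum i_k+\sum j_l=p.
\]
In \cite{Ra} this subspace is called $V(\cc,\h)^p_p$.

\section{Highest weight modules}\label{mods}
Fix $\h\in\C^4$. We call the shifted mode $X(n)-\delta_{n,0}h_X$ a \textbf{letter} of \textbf{index} $n$. The shift ensures that all letters of non-negative index annihilate a singular vector of weight $\h$. A letter is \textbf{upper}, of \textbf{degree} $1$, if $X\in\{L,W\}$. It is \textbf{lower}, of degree $-1$, if $X\in\{M,V\}$. The index and the degree of a word are the sums of those of its letters. The empty word acts as the identity.

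\begin{lemma}\label{shape}
Let $x,x'$ be upper and $y,y'$ lower letters. On every module:
\begin{enumerate}
\item[(a)] $[y,y']=0$;
\item[(b)] $[x,y]$ is a scalar $\omega(x,y)$ plus a combination of non-empty words in lower letters;
\item[(c)] $[x,x']$ is a combination of words with at most one upper letter.
\end{enumerate}
Every term has index equal to the sum of the indices of the two letters, and the combinations are finite on each vector.
\end{lemma}
\begin{proof}
Part (a) holds by definition. For the rest, rewrite the relations in terms of letters. The right-hand sides of (\ref{LM})--(\ref{WV}) involve only $M$ and $V$. Each term on the right of (\ref{LL})--(\ref{WW}) contains at most one mode of $L$ or $W$.
\end{proof}

The scalar $\omega(x,y)$ is found by substituting $\delta_{k,0}h_M$ for $M(k)$ and $\delta_{k,0}h_V$ for $V(k)$ in (\ref{LM})--(\ref{WV}). It vanishes unless the two indices add up to zero, and for all $n\in\Z$
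\begin{equation}\label{B}
\begin{pmatrix}\omega(L(n),M(-n))&\omega(L(n),V(-n))\\ \omega(W(n),M(-n))&\omega(W(n),V(-n))\end{pmatrix}=nB_n,
\qquad
B_n=\begin{pmatrix}2\alpha_n&3h_V\\3h_V&\frac{32}{5c_M}\alpha_n\beta_n\end{pmatrix},
\end{equation}
where $\alpha_n=h_M+\frac{n^2-1}{24}c_M$ and $\beta_n=h_M+\frac{n^2-4}{96}c_M$.

Let $H_n$ be the vector space whose basis is the four letters of index $n$. Extend $\omega$ to a skew-symmetric form on $H=\bigoplus_nH_n$, letting it vanish on two upper letters and on two lower letters. For $p\in\N$ let $K_{-p}$ be the intersection of $H_{-p}$ with the kernel of $\omega$. Since $B_p=B_{-p}$ is symmetric,
\begin{equation}\label{K}
K_{-p}=\operatorname{span}\{sL(-p)+tW(-p),\ sM(-p)+tV(-p):(s,t)\in\ker B_p\}.
\end{equation}

Choose a total order on the letters in which those of negative index come first, then those of index zero, then the upper letters of positive index, and last the lower letters of positive index. A word is \textbf{ordered} if its letters are non-decreasing from left to right.

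\begin{lemma}\label{order}
Let $w$ be a word and $u$ a vector in a module. Then $wu$ is a linear combination of vectors $w'u$, where $w'$ is ordered, has the same index as $w$, and $\deg w'\le\deg w$.
\end{lemma}
\begin{proof}
Use induction on the number of upper letters, and then on the number of inversions. Transposing two adjacent letters which are out of order removes an inversion. By Lemma \ref{shape}, the correction is a finite combination of words with the same index, fewer upper letters and no larger degree.
\end{proof}

\subsection{The associated graded module}
Let $E$ be a highest weight module generated by a singular vector $v$ of weight $\h$. The vectors $wv$, with $w$ a word of index $-n$, span the eigenspace $E_n$ of $L(0)$ for the eigenvalue $h_L+n$. We call $n$ the \textbf{level}. Submodules are stable under $L(0)$, hence graded by level. Define a filtration, also graded by level, by
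\[
F_k=\operatorname{span}\{wv:\deg w\le k\},\qquad k\in\Z.
\]
An ordered word annihilates $v$ unless all its letters have negative index. So, by Lemma \ref{order}, $F_k\cap E_n$ is spanned by the vectors $wv$, where $w$ is a word of index $-n$ and degree at most $k$ in letters of negative index. Such a word has at most $n$ letters. Hence
\begin{equation}\label{bound}
E=\bigoplus_{n\ge0}E_n,\qquad E_0=\C v,\qquad F_k\cap E_n=0\quad\text{for }k<-n.
\end{equation}

Put $\gr E=\bigoplus_kF_k/F_{k-1}$, and let $\bar v\in F_0/F_{-1}$ be the class of $v$. It is non-zero by (\ref{bound}). A letter $a$ maps $F_k$ into $F_{k+\deg a}$, so it induces an operator $\bar a$ on $\gr E$. We extend $a\mapsto\bar a$ linearly to $H$. For letters $a,b$, Lemma \ref{shape} shows that every word in $[a,b]-\omega(a,b)$ has degree less than $\deg a+\deg b$. Therefore
\begin{equation}\label{heis}
[\bar a,\bar b]=\omega(a,b),\qquad a,b\in H.
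\end{equation}
These are the relations of a Heisenberg algebra.

\begin{proposition}\label{key}
Let $n\in\Zp$, and assume that $K_{-p}v=0$ for $1\le p\le n$. Then $N\cap E_n=0$ for every proper submodule $N\subset E$.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_r$ be a basis of a complement of $K=K_{-1}\oplus\dots\oplus K_{-n}$ in $H_{-1}\oplus\dots\oplus H_{-n}$. Choose $z_i^*\in H_1\oplus\dots\oplus H_n$ with $\omega(z_i^*,z_j)=\delta_{ij}$.

By (\ref{heis}), the operators $\bar a$ of negative index commute. Those with $a\in K$ annihilate $\bar v$, because the spanning elements in (\ref{K}) have a definite degree and annihilate $v$. So every element of level $n$ in $\gr E$ has the form $f(\bar z)\bar v$, with $f$ a polynomial in $r$ variables. Since $\bar z_i^*\bar v=0$, relation (\ref{heis}) gives
\begin{equation}\label{der}
\bar z_i^*f(\bar z)\bar v=(\partial_if)(\bar z)\bar v.
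\end{equation}

Let $N$ be a submodule and $0\ne u\in N\cap E_n$. By (\ref{bound}) there is a least $k$ with $u\in F_k$. The class of $u$ in $F_k/F_{k-1}$ equals $f(\bar z)\bar v$ with $f\ne0$. It lies in the subspace
\[
\gr N=\bigoplus_j\big((N\cap F_j)+F_{j-1}\big)/F_{j-1},
\]
which is stable under all $\bar a$. Differentiating with respect to a monomial of highest degree in $f$ turns $f$ into a non-zero constant. Thus $\bar v\in\gr N$ by (\ref{der}), that is, $v\in N+F_{-1}$. As $F_{-1}$ has no component of level zero, $v\in N$ and $N=E$.
\end{proof}

\subsection{Reducibility of Verma modules}

\begin{theorem}[{\cite[Theorem 3.3]{Ra}}]\label{verma}
The module $V(\cc,\h)$ is reducible precisely when some $p\in\N$ satisfies
\begin{equation}\label{crit}
h_V^2=\frac{64}{45c_M}\Big(h_M+\frac{p^2-1}{24}c_M\Big)^2\Big(h_M+\frac{p^2-4}{96}c_M\Big).
\end{equation}
For the least such $p$, the subspace $S_p$ contains a singular vector.
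\end{theorem}
\begin{proof}
Let $E=V(\cc,\h)$. Condition (\ref{crit}) says that $\det B_p=0$. If it never holds, then all $K_{-p}$ vanish and $E$ is irreducible by Proposition \ref{key}.

Now let $p$ be the least solution of (\ref{crit}). We first find a non-zero vector of $S_p$ which generates a proper submodule. Since lower letters commute, they preserve $S=\bigoplus_nS_n$, and those of non-negative index annihilate it. If $x$ is an upper letter of non-negative index and $y_1,\dots,y_r$ are lower letters, then Lemma \ref{shape} (a), (b) gives
\begin{equation}\label{leib}
x\,y_1\cdots y_rv=\sum_{i=1}^r\Big(\prod_{j\ne i}y_j\Big)[x,y_i]v\in S.
\end{equation}
Take $x=sL(p)+tW(p)$ with $0\ne(s,t)\in\ker B_p$, and apply (\ref{leib}) to a monomial in $S_p$. If $r>1$, each $[x,y_i]v$ has negative level and vanishes. If $r=1$, then $[x,y_1]v=\omega(x,y_1)v=0$. Hence $xS_p=0$.

Consider the ordered words of index $p$ in upper letters of positive index. There are $\dim S_p$ of them, since both numbers count pairs of partitions of total size $p$. Each of these words defines a linear form $S_p\to E_0=\C v$. We have just seen that the forms defined by $L(p)$ and $W(p)$ are linearly dependent. So all the forms have a common zero $u\ne0$ in $S_p$.

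In fact every ordered word of index $p$ annihilates $u$. Its final segment $w_+$, consisting of the letters of positive index, has index at least $p$. If this index exceeds $p$, then $w_+u$ has negative level. If it equals $p$, then $w_+$ either ends in a lower letter or is one of the words considered above. In each case $w_+u=0$. By Lemma \ref{order}, all words of index $p$ annihilate $u$. Thus the submodule $N$ generated by $u$ has no component of level zero, and $E$ is reducible.

By minimality of $p$ and Proposition \ref{key}, $N\cap E_n=0$ for $n<p$. So positive modes annihilate the non-zero finite-dimensional space $N\cap S_p$. The four zero modes preserve this space, by (\ref{leib}) and the sentence before it, and they commute by (\ref{LM})--(\ref{WW}). Any common eigenvector is singular.
\end{proof}

\subsection{Simplicity of $\gw(c_L,c_M)$}

\begin{theorem}[{\cite[Theorem 3.6]{Ra}}]\label{simple}
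If $c_L,c_M\in\C$ and $c_M\ne0$, then $\gw(c_L,c_M)$ is a simple vertex algebra.
\end{theorem}
\begin{proof}
By the vacuum axiom, $L(n)\vac=M(n)\vac=0$ for $n\ge-1$ and $W(n)\vac=V(n)\vac=0$ for $n\ge-2$. In particular, the algebra is a highest weight module over itself, with $v=\vac$ and $\h=0$. For this weight (\ref{B}) reads
\[
B_p=c_M\operatorname{diag}\Big(\frac{p^2-1}{12},\ \frac{(p^2-1)(p^2-4)}{360}\Big).
\]
Hence $K_{-1}=H_{-1}$, $K_{-2}=\C W(-2)\oplus\C V(-2)$, and $K_{-p}=0$ for $p\ge3$. All these spaces annihilate $\vac$. By Proposition \ref{key} there is no non-zero proper submodule, and so no non-zero proper ideal.
\end{proof}

\begin{remark}
The coefficients in (\ref{WW}) play no role; only the shape described in Lemma \ref{shape} matters. If $W$ and $V$ are omitted, $B_p$ reduces to the single entry $2\alpha_p$. The same proof then gives the known reducibility condition $h_M=\frac{1-p^2}{24}c_M$ for Verma modules over $W(2,2)$, and simplicity of its vacuum module for $c_M\ne0$ (cf.\ \cite{ZD}, \cite{APRY}).
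\end{remark}

\appendix
\section{Basis of the Verma module}\label{app}
The PBW basis of $V(\cc,\h)$ was used only to evaluate $\dim S_p$ in the proof of Theorem \ref{verma}. The construction of Verma modules is outlined in \cite[Remark 3.1]{Ra}. Here we derive their existence and their basis from two general facts about the Zhu algebra $A$ of a vertex operator algebra.
\begin{enumerate}
\item[(i)] For the universal enveloping vertex algebra of a non-linear Lie conformal algebra, ordered monomials in the images of the free generators form a basis of $A$ (\cite[Section 3]{DSK2}, see also \cite[Theorem 4.8]{Ar}).
\item[(ii)] The degree zero part of a $\Zp$-graded module is an $A$-module through the zero modes. Every $A$-module $U$ is the degree zero part of a $\Zp$-graded module $\mathcal M(U)$, generated by $U$, such that any $A$-homomorphism from $U$ to the degree zero part of a $\Zp$-graded module extends uniquely to $\mathcal M(U)$ \cite[Theorem 6.2]{DLM}.
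\end{enumerate}

Let $A$ be the Zhu algebra of $\gw(c_L,c_M)$ and put $\mathcal M=\mathcal M(A)$. The algebra $A$ acts faithfully on $\mathcal M_0=A$, and the four zero modes commute. So by (i), $A$ is the algebra of polynomials in $\h\in\C^4$. By (ii), multiplication by $f\in A$ extends to an endomorphism of $\mathcal M$. If $\mathfrak m_\h\subset A$ is the maximal ideal of the point $\h$, then $\mathcal M/\mathfrak m_\h\mathcal M$ is a highest weight module of weight $\h$. It is universal by (ii) and (\ref{bound}), so it is $V(\cc,\h)$.

Let $w$ run over the ordered words of index $-n$ in negative modes. Lemma \ref{order}, applied with unshifted modes, shows that the vectors $w1$ span $\mathcal M_n$ over $A$. Suppose that $\sum_wf_w\cdot w1=0$ with $f_w\in A$.

Take any $\h$ with $\det B_1\cdots\det B_n\ne0$. In the proof of Proposition \ref{key} we then have $K=0$, so we may choose the letters themselves as the $z_i$. By (\ref{der}), $f(\bar z)\bar v\ne0$ for every polynomial $f\ne0$. Thus the vectors $\bar w\bar v$ are linearly independent, and hence so are the vectors $wv$ in $V(\cc,\h)$. It follows that all $f_w$ vanish on a non-empty Zariski open set, and so $f_w=0$.

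Therefore $\mathcal M_n$ is a free $A$-module with basis $\{w1\}$. Reducing modulo $\mathfrak m_\h$ gives the basis $\{wv\}$ of $V(\cc,\h)_n$ for every $\h$.

\end{document}
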